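\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bP}{\mathbf{P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Time-fractional Fokker--Planck equation with singular forcing]
{Sharp conditions for uniqueness and regularity of the solution of the
time-fractional Fokker--Planck equation with singular forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

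\begin{abstract}
The Dirichlet problem for
$u_t-\nabla\cdot(\partial_t^{1-\alpha}\nabla u-\mathbf F\partial_t^{1-\alpha}u)=g$,
with $0<\alpha<1$, is studied on a smooth bounded domain
$\Omega\subset\mathbb R^d$. The force $\mathbf F(t,x)$ is only assumed to lie in
$L^q(0,T;L^p(\Omega))$, with the weight $t^{\alpha-1}$ at $t=0$. For
$(p,q)\ne(d,\infty)$, it is proved that the problem has a unique weak solution
for every such force if and only if $d/p+2/q\le1$. This threshold does not
depend on $\alpha$, and it lies strictly beyond the threshold
$d/p+2/(\alpha q)=1$ predicted by scaling. When $d/p+2/q>1$, a force that is
singular on a Cantor set of times produces infinitely many positive solutions
from smooth data. Between the two thresholds the solution is unique but can
lose integrability, and its critical integrability exponent is determined.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

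We determine how singular the force $\F=\F(t,x)$ may be in the time-fractional
Fokker--Planck problem
\begin{subequations}\label{prob}
\begin{align}
u_t-\nabla\cdot\bigl(\partial_t^{1-\alpha}\nabla u-\F\,\partial_t^{1-\alpha}u\bigr)&=g
 &&\text{in }Q:=(0,T)\times\Omega,\label{proba}\\
u(0,\cdot)&=u_0&&\text{in }\Omega,\\
u&=0&&\text{on }(0,T)\times\partial\Omega.
\end{align}
\end{subequations}
Here $0<\alpha<1$, the domain $\Omega\subset\R^d$ ($d\ge1$) is bounded and
smooth, and the diffusivity has been scaled to one. The Riemann--Liouville
operators are
\[
\partial_t^{1-\alpha}u=(J^\alpha u)_t,\qquad
J^\beta u(t)=\int_0^t\omega_\beta(t-s)u(s)\,ds,\qquad
\omega_\beta(t)=\frac{t^{\beta-1}}{\Gamma(\beta)}.
\]

Equation~\eqref{proba} describes particles that are trapped for long random
times and feel the force only when they move \cite{HLS,WMW}. Le, McLean and
Stynes \cite{LMS} constructed unique mild solutions for
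$\F\in W^{2,\infty}(Q)$, and classical solutions for $\F\in W^{1,\infty}(Q)$
when $\alpha>1/2$. A wider class of equations with differentiable coefficients
is treated in \cite{MMAK}, and stability uniformly in $\alpha$ is proved in
\cite{MM}. Fritz \cite{Fritz} considers weak solutions for $\F\in L^\infty(Q)$.
For equations in Caputo form there is also an extensive theory with bounded
measurable coefficients; see, e.g., \cite{ChoiRyu,DongKim,Zacher}. We know of
no earlier work that identifies the Lebesgue classes of forces for which
\eqref{prob} is well posed.

When $\alpha=1$, the relevant condition on $\F\in L^q(0,T;L^p(\Omega))$ is that
of Ladyzhenskaya, Prodi and Serrin,
\begin{equation}\label{LPS}
\frac dp+\frac2q\le1;
\end{equation}
see \cite{BFGM,KR,LSU,RZ}. It is the condition given by parabolic scaling. For
$\alpha<1$, a length $\epsilon$ corresponds to a time $\epsilon^{2/\alpha}$ and
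to a force $\epsilon^{-1}$, so the same reasoning gives the stronger condition
\begin{equation}\label{scal}
\frac dp+\frac2{\alpha q}\le1.
\end{equation}
Arguments that treat the force as a perturbation and close with a fractional
Gronwall inequality are limited by \eqref{scal}. We show that \eqref{scal}
governs regularity, but that uniqueness is governed by \eqref{LPS} for every
$\alpha$. Since $\partial_t^{1-\alpha}u$ behaves like $\omega_\alpha(t)u_0$ near
$t=0$, we integrate in time against $\omega_\alpha(t)\,dt$. This weight makes no
difference for forces that are bounded near $t=0$, as ours are in all the
counterexamples.

Our results, valid for all $\alpha\in(0,1)$ and $d\ge1$, are the following.
\begin{itemize}
\item A weak solution exists for all $u_0\in L^1(\Omega)$ if $d/p+1/q<1$
(Theorem~\ref{th:exist}). It is unique if \eqref{LPS} holds and $p>d$
(Theorem~\ref{th:unique}). Equality in \eqref{LPS} is allowed.
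\item Whenever \eqref{LPS} fails, there is a force in the class for which
\eqref{prob} has infinitely many positive solutions, even for smooth data
(Theorem~\ref{th:non}). Thus only the pair $(p,q)=(d,\infty)$ is left undecided.
\item Put $\kappa=q(1-d/p)$, so that \eqref{LPS} reads $\kappa\ge2$ and
\eqref{scal} reads $\kappa\ge2/\alpha$, and let $p\ge2$. Bounded initial data
give bounded solutions if $\kappa>2/\alpha$. If $2\le\kappa<2/\alpha$, the
solution stays in $L^m(\Omega)$ when $d(1-1/m)<(1-\alpha)\kappa$, and it can
leave $L^m(\Omega)$ when $d(1-1/m)>(1-\alpha)\kappa$
(Theorems~\ref{th:reg} and~\ref{th:loss}).
\end{itemize}

The two thresholds differ because a particle moves only at times in the range of
an $\alpha$-stable subordinator, a random set of dimension $\alpha$. Once
\eqref{scal} fails, the force can overpower diffusion at a single instant, but
almost every particle is trapped at that instant. To affect a positive fraction
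of the particles, the force must do so on a set of times of dimension at least
$1-\alpha$. The $\epsilon^{2/\alpha}$-neighbourhood of such a set has measure
roughly $\epsilon^2$ or more, and this restores the classical exponent.

Several of our tools are known. The subordinated diffusion behind \eqref{proba}
comes from \cite{MGZ,WMW}, and Feynman--Kac formulas for fractional equations
with time-dependent coefficients appear in \cite{Kol}. For $\alpha=1$, existence
in the range $d/p+1/q\le1$ is due to Krylov \cite{Krylov}. The role of the
dimension $1-\alpha$ in hitting problems goes back to Hawkes \cite{Hawkes}.
Galeati and Gerencs\'er \cite{GG} obtained non-uniqueness for stochastic
equations started at a singular point by letting the drift dominate the noise
path by path, and we use that idea in Section~\ref{sec:non}. The new steps are
a damping argument that replaces Gronwall's inequality in the uniqueness proof,
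and the construction of a force that gathers and then splits the particles along
a Cantor set of times.

Section~\ref{sec:def} fixes notation and defines weak solutions, and
Section~\ref{sec:prelim} collects estimates for the equation without a force.
Section~\ref{sec:approx} gives a stochastic representation for regular forces.
Existence and uniqueness are proved in Section~\ref{sec:weak}, non-uniqueness in
Section~\ref{sec:non}, and the regularity results in Section~\ref{sec:reg}.

\section{Notation and definitions}\label{sec:def}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $p'$ for the conjugate
exponent, $\langle f,\varphi\rangle=\int_\Omega f\varphi\,dx$, and
$L^q(L^p)=L^q(0,T;L^p(\Omega))$. The ball of radius $R$ about the origin is
$B_R$. The letters $C$ and $c$ denote positive constants that may change from
line to line. Let $-\Delta w_k=\lambda_kw_k$ be the Dirichlet eigenpairs of
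$\Omega$. We always assume that
\[
u_0\in L^1(\Omega),\qquad g\in L^\infty(L^1),\qquad 1\le p,q\le\infty.
\]

\begin{definition}
The space $L^q_\omega(L^p)$ consists of the Borel functions $\F$ on $Q$ with
\[
\|\F\|_{L^q_\omega(L^p)}
=\Bigl(\int_0^T\|\F(t)\|_p^q\,\omega_\alpha(t)\,dt\Bigr)^{1/q}<\infty .
\]
For $q=\infty$ it is $L^\infty(L^p)$. These spaces decrease as $q$ increases.
We put $N(t)=\|\F(t)\|_p$.
\end{definition}

Our main unknown is $v=\partial_t^{1-\alpha}u$, the density of moving particles.
It determines $u$ by $u=J^{1-\alpha}v$.

\begin{definition}[Weak solutions]\label{def:weak}
A function $u=J^{1-\alpha}v$ is a weak solution of \eqref{prob} if
\begin{equation}\label{class}
\|v(t)\|_1\le M\omega_\alpha(t)\ \text{ for a.e. $t$ and some $M$},
\qquad \F v\in L^1(Q),
\end{equation}
and if, for $0<t\le T$ and all $\varphi\in C^2(\overline\Omega)$ vanishing on
$\partial\Omega$,
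\begin{equation}\label{weak}
\langle u(t),\varphi\rangle=\langle u_0,\varphi\rangle
+\int_0^t\bigl(\langle v,\Delta\varphi+\F\cdot\nabla\varphi\rangle
+\langle g,\varphi\rangle\bigr)\,ds .
\end{equation}
The solution is called positive if $v\ge0$, in which case $u\ge0$ as well.
\end{definition}

The first condition in \eqref{class} reduces to $u\in L^\infty(L^1)$ when
$\alpha=1$. For $\alpha<1$ it implies $u\in C((0,T];L^1(\Omega))$.

More generally, for $f,\G\in L^1(Q)$ we say that $v\in L^1(Q)$ solves
\begin{equation}\label{free}
\partial_t^\alpha v-\Delta v+\nabla\cdot\G=f\quad\text{with datum }u_0
\end{equation}
if, for the same test functions and a.e.\ $t$,
\[
\langle J^{1-\alpha}v(t),\varphi\rangle=\langle u_0,\varphi\rangle
+\int_0^t\bigl(\langle v,\Delta\varphi\rangle+\langle\G,\nabla\varphi\rangle
+\langle f,\varphi\rangle\bigr)\,ds .
\]
Thus \eqref{weak} is the case $\G=\F v$, $f=g$.

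\section{Technical preliminaries}\label{sec:prelim}

Let $S(\sigma)$ be the Dirichlet heat semigroup, with kernel
$k_\Omega(\sigma,x,y)$, and put
\[
\bS(\sigma)\G(x)=\int_\Omega\nabla_yk_\Omega(\sigma,x,y)\cdot\G(y)\,dy,
\qquad\text{so that }\bS(\sigma)\G=-S(\sigma)\nabla\cdot\G .
\]
One has
$k_\Omega+\sigma^{1/2}|\nabla_yk_\Omega|\le C\sigma^{-d/2}e^{-c|x-y|^2/\sigma}$
for all $\sigma>0$. For $\sigma\le1$ see \cite[Ch.~IV, \S16]{LSU}; for
$\sigma\ge1$ use the eigenfunction expansion. Hence, for $1\le m\le a\le\infty$,
\begin{equation}\label{heat}
\|S(\sigma)\|_{L^m\to L^a}+\sigma^{1/2}\|\bS(\sigma)\|_{L^m\to L^a}
\le C\sigma^{-\frac d2(\frac1m-\frac1a)} .
\end{equation}
The next estimate allows us to reach equality in \eqref{LPS}. The interpolation
argument in its proof is the one used in \cite{Giga}.

\begin{lemma}\label{lem:st}
Let $d<p\le\infty$ and $d/p+2/q=1$. Suppose that $1<m<q'$, $a<\infty$ and
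$1/m=1/p+1/a$. Then there is a constant $C_*$ such that
\[
\Bigl(\int_0^\infty\|\bS(\sigma)\G\|_a^{q'}\,d\sigma\Bigr)^{1/q'}\le C_*\|\G\|_m .
\]
\end{lemma}

\begin{proof}
Let $p<\infty$, so that $1<m<a$. By \eqref{heat}, the sublinear map
$\G\mapsto\|\bS(\cdot)\G\|_a$ is of weak type $(\tilde m,\tilde r)$ for
$1\le\tilde m\le a$, where
$1/\tilde r=\frac12+\frac d2(1/\tilde m-1/a)$. At $\tilde m=m$ we have
$\tilde r=q'>m$. Apply the Marcinkiewicz theorem with two values of $\tilde m$
close to $m$, one on each side.

Let $p=\infty$, so that $q'=2$ and $a=m<2$. For $w=S(\sigma)f$ with $f\ge0$,
H\"older's inequality gives
\[
\|\nabla w\|_m^2\le\|w\|_m^{2-m}\int_\Omega w^{m-2}|\nabla w|^2\,dx
=-\frac1{2(m-1)}\frac d{d\sigma}\|w\|_m^2 .
\]
Therefore $\int_0^\infty\|\nabla S(\sigma)f\|_m^2\,d\sigma\le C\|f\|_m^2$ for all
$f\in L^m(\Omega)$. For $1<r<\infty$, the domain of $(-\Delta)^{1/2}$ in
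$L^r(\Omega)$ is $W^{1,r}_0(\Omega)$, with equivalent norms \cite{Seeley}. By
duality, $f=-(-\Delta)^{-1/2}\nabla\cdot\G$ satisfies $\|f\|_m\le C\|\G\|_m$.
Finally,
$\|\bS(\sigma)\G\|_m=\|(-\Delta)^{1/2}S(\sigma)f\|_m\le C\|\nabla S(\sigma)f\|_m$.
\end{proof}

Let $(Z_\sigma)_{\sigma\ge0}$ be the $\alpha$-stable subordinator, that is, the
increasing right-continuous L\'evy process with
$\E e^{-zZ_\sigma}=e^{-\sigma z^\alpha}$; see \cite{Bertoin}. The processes
$Z_{h\sigma}$ and $h^{1/\alpha}Z_\sigma$ have the same law, and
$\Prob(Z_1>t)\le Ct^{-\alpha}$. The density $\pi_\sigma$ of $Z_\sigma$ is
bounded, continuous and positive on $(0,\infty)$. Taking Laplace transforms in
$t$ shows that
\begin{equation}\label{moments}
\int_0^\infty\sigma^\beta\pi_\sigma(t)\,d\sigma
=\Gamma(1+\beta)\,\omega_{\alpha(1+\beta)}(t)\qquad\text{for }\beta>-1 .
\end{equation}
In particular, for Borel functions $\phi\ge0$,
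\begin{equation}\label{occ}
\E\int_0^\infty\phi(Z_\sigma)\,d\sigma=\int_0^\infty\phi(t)\,\omega_\alpha(t)\,dt .
\end{equation}
Define $P(t)=\int_0^\infty\pi_\sigma(t)S(\sigma)\,d\sigma$ and
$\bP(t)=\int_0^\infty\pi_\sigma(t)\bS(\sigma)\,d\sigma$. If
$\theta=d(1/m-1/a)\in[0,1)$, then \eqref{heat} and \eqref{moments} give
\begin{equation}\label{Pbound}
\|P(t)\|_{L^m\to L^a}\le C\omega_{\alpha(2-\theta)/2}(t),\qquad
\|\bP(t)\|_{L^m\to L^a}\le C\omega_{\alpha(1-\theta)/2}(t).
\end{equation}
Below, $*$ denotes convolution in time.

\begin{lemma}\label{lem:duhamel}
Let $f,\G\in L^1(Q)$. The only solution $v\in L^1(Q)$ of \eqref{free} is
\begin{equation}\label{duhamel}
v=Pu_0+P*f+\bP*\G .
\end{equation}
If $d/a'<1$, then
$\|v\|_{L^1(L^a)}\le C\bigl(\|u_0\|_1+\|f\|_{L^1(Q)}+\|\G\|_{L^1(Q)}\bigr)$.
\end{lemma}

\begin{proof}
It suffices to test with the $w_k$. Indeed, the eigenfunction expansion of
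$S(\epsilon)\varphi$ converges in $C^2(\overline\Omega)$. As $\epsilon\to0$, we
have $S(\epsilon)\varphi\to\varphi$ in $C^1(\overline\Omega)$, and
$\Delta S(\epsilon)\varphi=S(\epsilon)\Delta\varphi\to\Delta\varphi$ boundedly
and pointwise.

For $\varphi=w_k$, the equation is equivalent to the Volterra equation
\[
y+\lambda_kJ^\alpha y=\langle u_0,w_k\rangle\,\omega_\alpha+J^\alpha f_k,
\qquad y=\langle v,w_k\rangle,\quad
f_k=\langle f,w_k\rangle+\langle\G,\nabla w_k\rangle .
\]
Its unique solution is $y=\langle u_0,w_k\rangle E_k+E_k*f_k$, where
$E_k(t)=\int_0^\infty\pi_\sigma(t)e^{-\lambda_k\sigma}\,d\sigma$ has Laplace
transform $(z^\alpha+\lambda_k)^{-1}$. This is the $k$th coefficient of
\eqref{duhamel}. The estimate follows from \eqref{Pbound} with $m=1$.
\end{proof}

\section{Stochastic representation for regular forces}\label{sec:approx}

We call a force $\F:[0,\infty)\times\R^d\to\R^d$ \emph{regular} if it is bounded,
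Borel, and Lipschitz in $x$ uniformly in $t$. Let $W$ be a Brownian motion with
generator $\Delta$, independent of $Z$. Given a regular force, $s\ge0$ and
$y\in\Omega$, the equation
\begin{equation}\label{sde}
Y_\sigma=y+\int_0^\sigma\F(s+Z_\tau,Y_\tau)\,d\tau+W_\sigma
\end{equation}
has a unique solution for each pair of paths $(Z,W)$. Let $\zeta$ be its first
exit time from $\Omega$. For a bounded Borel function $V=V(t)\ge0$, define a
measure $\nu_{s,y}$ on $[0,\infty)\times\Omega$ by
\[
\int\phi\,d\nu_{s,y}=\E\int_0^\zeta\phi(s+Z_\sigma,Y_\sigma)
\exp\Bigl(-\int_0^\sigma V(s+Z_\tau)\,d\tau\Bigr)d\sigma .
\]

\begin{lemma}\label{lem:rep}
Let $\F$ be regular, let $V$ be as above, and let $f,\G\in L^1(Q)$. The equation
\begin{equation}\label{regular}
\partial_t^\alpha v-\Delta v+\nabla\cdot(\F v+\G)+Vv=f\quad\text{with datum }u_0
\end{equation}
has a unique solution $v\in L^1(Q)$, which depends continuously on $(u_0,f,\G)$
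in the $L^1$ norms. If $\G=0$, then on $Q$
\begin{equation}\label{rep}
v\,dt\,dx=\int_\Omega\nu_{0,y}\,u_0(y)\,dy+\int_Q\nu_{s,y}\,f(s,y)\,ds\,dy .
\end{equation}
In that case $v\ge0$ whenever $u_0,f\ge0$, and
\begin{equation}\label{mass}
\|v(t)\|_1\le\omega_\alpha(t)\|u_0\|_1+J^\alpha(\|f\|_1)(t)\qquad\text{for a.e. }t.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Pbound}, the map $v\mapsto\bP*(\F v)-P*(Vv)$ is a contraction on
$L^1(Q,e^{-\mu t}dt\,dx)$ for large $\mu$. Together with
Lemma~\ref{lem:duhamel}, this proves the first assertion.

For $z>0$, the process $e^{-zZ_\sigma+\sigma z^\alpha}$ is a martingale of finite
variation. Apply It\^o's formula to
$e^{-z(s+Z_\sigma)}w_k(Y_\sigma)\exp(-\int_0^\sigma V(s+Z_\tau)\,d\tau)$,
stopped at $\zeta$. This process is bounded and tends to zero, so
\[
\int e^{-zt}\bigl[(z^\alpha+\lambda_k+V)w_k-\F\cdot\nabla w_k\bigr]\,d\nu_{s,y}
=e^{-zs}w_k(y).
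\]
Let $\nu$ be the right-hand side of \eqref{rep}, and extend $f$ by zero. The last
identity shows that $\nu$ and $Pu_0+P*(f-V\nu)+\bP*(\F\nu)$ have the same
integral against every function $e^{-zt}w_k(x)$, so they coincide. The kernels of
$P$ and $\bP$ are integrable over $Q$ in $(t,x)$, uniformly in $y$. Hence $\nu$
has a density in $L^1(Q)$, and this density solves \eqref{regular}. Finally,
\eqref{occ} gives $\nu_{s,y}(dt\times\Omega)\le\omega_\alpha(t-s)1_{\{t>s\}}dt$,
which implies \eqref{mass}.
\end{proof}

A general force $\F\in L^q_\omega(L^p)$ is extended by zero outside $Q$ and
approximated by
\begin{equation}\label{Fk}
\F_k(t,x)=1_{\{N(t)\le k\}}\int_{\R^d}\eta_k(x-y)\F(t,y)\,dy,
\end{equation}
where $\eta_k$ is a standard mollifier. Each $\F_k$ is regular, and
$\|\F_k(t)\|_p\le N(t)1_{\{N(t)\le k\}}$. For a.e.\ $t$, we have
$\F_k(t)\to\F(t)$ in $L^p(\Omega)$ if $p<\infty$, and boundedly almost everywhere
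if $p=\infty$.

\section{Existence and uniqueness of the weak solution}\label{sec:weak}

\subsection{\emph{A priori} estimates}

Suppose that $d/p+1/q<1$ and $q<\infty$. Then we can choose $a$, as close to $p'$
as we wish, such that
\begin{equation}\label{a}
p'<a<\infty\qquad\text{and}\qquad d/a'<1/q' .
\end{equation}

\begin{lemma}\label{lem:apriori}
Let $\F\in L^q_\omega(L^p)$, with $p,q,a$ as above, and let $u=J^{1-\alpha}v$ be
any weak solution. Then $\rho=v/\omega_\alpha$ belongs to $L^{q'}_\omega(L^a)$.
Its norm is bounded in terms of $\|\F\|_{L^q_\omega(L^p)}$, $\|u_0\|_1$,
$\|g\|_{L^1(Q)}$ and the constant $M$ in \eqref{class}. In particular,
\begin{equation}\label{Nv}
\int_0^TN(t)\|v(t)\|_a\,dt<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Define $a_1$ by $a_1'=a'/q'$, so that $d/a_1'<1$. By interpolation,
$\|\rho\|_a^{q'}\le M^{q'-1}\|\rho\|_{a_1}$. Let
$X=\|\rho\|_{L^{q'}_\omega(L^a)}$. Lemma~\ref{lem:duhamel} gives
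\[
X^{q'}\le M^{q'-1}\|v\|_{L^1(L^{a_1})}
\le CM^{q'-1}\bigl(\|u_0\|_1+\|g\|_{L^1(Q)}+\|\F v\|_{L^1(Q)}\bigr)<\infty .
\]
By H\"older's inequality,
$\|\F v\|_{L^1(Q)}\le C\int_0^TN\|v\|_a\,dt\le C\|\F\|_{L^q_\omega(L^p)}X$.
Since $q'>1$, the bound for $X$ follows.
\end{proof}

In the next estimate it is essential that the constant does not depend on $V$.

\begin{lemma}\label{lem:damp}
Let $p,q,m,a$ and $C_*$ be as in Lemma~\ref{lem:st}. Let $V=V(t)\ge0$ be bounded
and Borel, let $\HH\in L^1(L^m)$, and let $z\in L^1(Q)$ solve
$\partial_t^\alpha z-\Delta z+Vz+\nabla\cdot\HH=0$ with datum $0$. Then, for every
$\mu>0$,
\[
\int_0^Te^{-\mu t}\bigl(\mu^{\alpha/q}+V(t)^{1/q}\bigr)\|z(t)\|_a\,dt
\le2C_*\int_0^Te^{-\mu t}\|\HH(t)\|_m\,dt .
\]
\end{lemma}

\begin{proof}
By continuous dependence and Fatou's lemma, we may assume that
$\HH\in C_c^\infty(Q)$. Use \eqref{rep} with $\F=0$ and $f=-\nabla\cdot\HH$, and
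first take the expectation over $W$. With
$D_{s,\sigma}=\exp(-\int_0^\sigma V(s+Z_\tau)\,d\tau)$, this gives
\[
\int_Q\phi z\,dt\,dx=\int_0^T\E\int_0^\infty D_{s,\sigma}
\bigl\langle\phi(s+Z_\sigma),\bS(\sigma)\HH(s)\bigr\rangle\,d\sigma\,ds
\]
for bounded Borel functions $\phi$ vanishing for $t\ge T$. By duality, the
left-hand side of the claimed inequality is at most
\[
\int_0^Te^{-\mu s}\,\E\int_0^\infty
\bigl(\mu^{\alpha/q}e^{-\mu Z_\sigma}+V(s+Z_\sigma)^{1/q}D_{s,\sigma}\bigr)
\|\bS(\sigma)\HH(s)\|_a\,d\sigma\,ds .
\]
Now apply H\"older's inequality in $\sigma$ and Lemma~\ref{lem:st}. It remains to
note that
\[
\int_0^\infty V(s+Z_\sigma)D_{s,\sigma}^q\,d\sigma\le\frac1q\le1
\]
for every path, because the integrand is
$-q^{-1}\partial_\sigma D_{s,\sigma}^q$, and that
\[
\E\Bigl(\int_0^\infty\mu^\alpha e^{-q\mu Z_\sigma}\,d\sigma\Bigr)^{1/q}
\le\bigl(\mu^\alpha(q\mu)^{-\alpha}\bigr)^{1/q}\le1 .\qedhere
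\]
\end{proof}

\subsection{The weak solution}

\begin{lemma}\label{lem:limit}
Let $d/p+1/q<1$ and $q<\infty$. Let $\F_k$ be regular forces that are bounded in
$L^q_\omega(L^p)$ and converge to $\F\in L^q_\omega(L^p)$ in $L^q_\omega(L^r)$ for
every $r<p$. Let $u_k=J^{1-\alpha}v_k$ be the corresponding solutions of
\eqref{prob}. Then, along a subsequence, $v_k\to v$ weakly in $L^1(Q)$ and
$u_k(t)\to u(t)=J^{1-\alpha}v(t)$ weakly in $L^1(\Omega)$ for every $t\in(0,T]$.
The function $u$ is a weak solution for the force $\F$.
\end{lemma}

\begin{proof}
By \eqref{mass}, the $v_k$ satisfy \eqref{class} with a common constant $M$. By
Lemma~\ref{lem:apriori}, a subsequence of $\rho_k=v_k/\omega_\alpha$ converges
weakly in the reflexive space $L^{q'}_\omega(L^a)$ to some $\rho$. Put
$v=\omega_\alpha\rho$. The bound \eqref{mass} survives by convexity, and
$\F v\in L^1(Q)$ by H\"older's inequality. Since $a'<p$, we have $\F_k\to\F$
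strongly in the dual space $L^q_\omega(L^{a'})$, so the right-hand side of
\eqref{weak} converges. For bounded $\varphi$, the functions
$\langle\rho_k,\varphi\rangle$ converge weak-$\star$ in $L^\infty(0,T)$. Hence
\[
\langle u_k(t),\varphi\rangle
=\int_0^t\omega_{1-\alpha}(t-s)\omega_\alpha(s)\langle\rho_k(s),\varphi\rangle\,ds
\to\langle u(t),\varphi\rangle .\qedhere
\]
\end{proof}

\begin{theorem}\label{th:exist}
Let $d/p+1/q<1$ and $\F\in L^q_\omega(L^p)$. Then \eqref{prob} has a weak solution
that satisfies
\begin{equation}\label{L1}
\|u(t)\|_1\le\|u_0\|_1+\int_0^t\|g(s)\|_1\,ds\qquad\text{for }0<t\le T,
\end{equation}
and that is positive if $u_0,g\ge0$.
\end{theorem}

\begin{proof}
If $q=\infty$, replace it by a large finite number. Apply Lemma~\ref{lem:limit} to
the forces \eqref{Fk}. Positivity and \eqref{mass} pass to the weak limit, and
applying $J^{1-\alpha}$ to \eqref{mass} gives \eqref{L1}.
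\end{proof}

\begin{theorem}\label{th:unique}
Let $d<p\le\infty$, $d/p+2/q\le1$ and $\F\in L^q_\omega(L^p)$. Then \eqref{prob}
has exactly one weak solution.
\end{theorem}

\begin{proof}
After decreasing $q$ we may assume that $d/p+2/q=1$, so $2\le q<\infty$.
Existence follows from Theorem~\ref{th:exist}. Choose $a$ as in \eqref{a}, so
close to $p'$ that the exponent $m$ given by $1/m=1/p+1/a$ lies in $(1,q')$. Note
that $d/m'\le d/a'<1$.

Let $u=J^{1-\alpha}v$ be a weak solution with $u_0=0$ and $g=0$. With $\F_k$ as in
\eqref{Fk}, put $\G_k=(\F-\F_k)v$. We have $\|\G_k(t)\|_m\le2N(t)\|v(t)\|_a$, so
\eqref{Nv} and dominated convergence give
\begin{equation}\label{Gk}
\|\G_k\|_{L^1(L^m)}\to0\qquad\text{as }k\to\infty .
\end{equation}
We now add damping at the times when the force is large. For $k>n\ge1$, let
\[
V=(4C_*N)^q\,1_{\{n<N\le k\}},\qquad\mu=(4C_*n)^{q/\alpha}.
\]
Then $v$ solves $\partial_t^\alpha v-\Delta v+\nabla\cdot(\F_kv+\G_k)+Vv=Vv$ with
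datum $0$. Write $v=\tilde v+z$, where $\tilde v$ solves \eqref{regular} with force
$\F_k$, source $f=Vv$, $\G=0$ and datum $0$. By \eqref{mass} and \eqref{class},
\begin{equation}\label{vtilde}
\|\tilde v\|_{L^1(Q)}\le\omega_{1+\alpha}(T)\|Vv\|_{L^1(Q)}
\le CM\int_{\{N>n\}}N^q\omega_\alpha\,dt,
\end{equation}
with $C$ independent of $n$ and $k$.

The remainder $z$ solves the equation of Lemma~\ref{lem:damp} with
$\HH=\F_kz+\G_k$. Lemma~\ref{lem:duhamel} shows that $z\in L^1(L^m)$, so
$\HH\in L^1(L^m)$. Put
\[
\Psi=\frac{\mu^{\alpha/q}+V^{1/q}}{4C_*}=n+N1_{\{n<N\le k\}},\qquad
I=\int_0^Te^{-\mu t}\,\Psi(t)\|z(t)\|_a\,dt .
\]
Then $\Psi\ge1$ and $\Psi(t)\ge\|\F_k(t)\|_p$. Lemma~\ref{lem:damp} shows that $I$
is finite and that
\[
I\le\frac12\int_0^Te^{-\mu t}\|\HH(t)\|_m\,dt\le\frac12I+\frac12\|\G_k\|_{L^1(L^m)} .
\]
Hence $\|z\|_{L^1(Q)}\le Ce^{\mu T}\|\G_k\|_{L^1(L^m)}$, where $\mu$ does not depend
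on $k$. Letting $k\to\infty$ and using \eqref{Gk} and \eqref{vtilde}, we obtain
\[
\|v\|_{L^1(Q)}\le CM\int_{\{N>n\}}N^q\omega_\alpha\,dt .
\]
The right-hand side tends to zero as $n\to\infty$. Thus $v=0$.
\end{proof}

\begin{remark}
Under the hypotheses of Theorem~\ref{th:unique}, linearity and \eqref{L1} show that
the solution depends on $(u_0,g)$ with Lipschitz constant one in $L^1$, whatever
$\alpha$, $T$ and $\F$ may be. Also, the whole sequence in Lemma~\ref{lem:limit}
converges, so the limit does not depend on how the force is regularized.
\end{remark}

\section{Non-uniqueness of positive solutions}\label{sec:non}

Let $\gamma>1$ and $\Lambda\ge1$. Our counterexamples are built from the vector
fields
\begin{equation}\label{Phi}
\Phi(x;R,\xi)=\frac{\Lambda}{(|x|+R)^\gamma}
\Bigl(\xi\,\mathbf e_1-\frac{4x}{|x|+R}\Bigr),\qquad 0<R\le1,\quad|\xi|\le1,
\end{equation}
where $\mathbf e_1=(1,0,\dots,0)$. The second term draws a particle to within a
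distance of order $R$ of the origin. The first pushes it to one side of the
hyperplane $x_1=0$. Since $|\Phi|\le5\Lambda(|x|+R)^{-\gamma}$, we have
\begin{equation}\label{Phinorm}
\|\Phi(\cdot\,;R,\xi)\|_p\le CR^{-\beta}
\qquad\text{if }\beta\ge0\text{ and }\beta>\gamma-d/p,
\end{equation}
even when $\xi$ depends on $x$.

We shall also use a change of scale. If $u$ solves \eqref{prob} with $g=0$, then
$u(\epsilon^{2/\alpha}t,x_0+\epsilon x)$ solves the same problem on the dilated
cylinder, with force $\epsilon\F(\epsilon^{2/\alpha}t,x_0+\epsilon x)$. Suppose
that $u_0\ge0$ is not zero, and take $x_0\in\Omega$ in its support and $\epsilon$
small. Then, for any given constant $C_1$, we may assume that
\begin{equation}\label{normal}
T\ge3,\qquad\overline{B_{C_1}}\subset\Omega,\qquad\int_{B_1}u_0\,dx>0 .
\end{equation}

\subsection{A Cantor set of times}

Fix $\vartheta\in(0,1)$, and then $\delta$ such that
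\begin{equation}\label{delta}
\alpha(1+\vartheta)/2<1-\delta<\alpha .
\end{equation}
Let $K\subset[1,2]$ be a self-similar Cantor set of dimension $\delta$. For
$0<\eta\le1$, its closed $\eta$-neighbourhood $K_\eta$ and its natural probability
measure $\mathfrak m$ satisfy $|K_\eta|\le C\eta^{1-\delta}$ and
$\mathfrak m([t-\eta,t+\eta])\le C\eta^\delta$. Define
\[
r(t)=\min\{1,\dist(t,K)\}^{\alpha/2}.
\]
Then $r(0)=1$, and the first inequality in \eqref{delta} gives
\begin{equation}\label{rint}
\int_0^Tr(t)^{-(1+\vartheta)}\,dt<\infty .
\end{equation}
The second inequality in \eqref{delta} ensures that $Z$ can reach $K$. This is a
classical fact \cite{Hawkes}, and we include the short proof.

\begin{lemma}\label{lem:hit}
The event $\mathcal H=\{\inf_\sigma r(Z_\sigma)=0\}$ has positive probability.
\end{lemma}

\begin{proof}
For $\eta<1/2$, put $\phi(t)=\mathfrak m([t-\eta,t+\eta])/(2\eta)$ and
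$X=\int_0^\infty\phi(Z_\sigma)\,d\sigma$. By \eqref{occ}, $\E X\ge\omega_\alpha(3)$.
Since $\delta>1-\alpha$, the potential $\int|t-s|^{\alpha-1}\mathfrak m(dt)$ is
bounded in $s$. Therefore
\[
\E X^2=2\iint_{s<t}\phi(s)\phi(t)\,\omega_\alpha(s)\,\omega_\alpha(t-s)\,ds\,dt\le C
\]
uniformly in $\eta$. Thus $Z$ visits $K_\eta$ with probability at least
$(\E X)^2/\E X^2\ge c$. These events decrease to $\mathcal H$ as $\eta\to0$.
\end{proof}

Next we show that $Z$ makes no large jumps towards or away from $K$.

\begin{lemma}\label{lem:holder}
Almost surely, for every $\Sigma<\infty$ there is a finite $C$ such that
\begin{equation}\label{Hr}
r(Z_\tau)\le C\bigl(r(Z_\sigma)^2+|\tau-\sigma|\bigr)^{\vartheta/2}
\qquad\text{for all }\sigma,\tau\in[0,\Sigma].
\end{equation}
\end{lemma}

\begin{proof}
Let $h=2^{-i}$ and $\eta=h^{1/\alpha}$. Call the interval $I_j=[jh,(j+2)h]$
\emph{bad} if $Z$ increases by more than $h^{\vartheta/\alpha}$ on $I_j$ and also
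visits $K_\eta$ during $I_j$. By scaling, the first requirement has probability at
most $Ch^{1-\vartheta}$.

Let $\mathcal N$ be the least number of intervals of length $\eta$ that cover
$\{Z_\sigma-Z_{jh}:\sigma\in I_j\}$. Its law does not depend on $h$ or $j$. It has
an exponential tail, because the successive waiting times for $Z$ to advance by
more than $\eta$ are positive, independent and identically distributed. Given the
increments of $Z$ on $I_j$, the second requirement confines $Z_{jh}$ to a set of
measure at most $\mathcal N|K_{2\eta}|$. The variable $Z_{jh}$ is independent of
these increments, and its density is bounded uniformly for $jh\ge\sigma_0>0$. For
such $j$, the Cauchy--Schwarz inequality gives
\[
\Prob(I_j\text{ is bad})\le C(\sigma_0)\,h^{(1-\delta)/\alpha+(1-\vartheta)/2}.
\]
The exponent exceeds one by \eqref{delta}. By the Borel--Cantelli lemma, almost
surely there is no bad interval with $\sigma_0\le jh\le\Sigma$ once $h$ is small,
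for all rational $\sigma_0$ and $\Sigma$. If $\sigma_0$ is so small that
$Z_{2\sigma_0}<1/2$, then for small $h$ the intervals with $jh<\sigma_0$ are not
bad either.

Put $D=r(Z_\sigma)^2+|\tau-\sigma|$. Since $r\le1$, it suffices to consider small
$D>0$. Choose $h\in[D,2D)$. Then $\sigma$ and $\tau$ lie in a common $I_j$, and
$Z_\sigma\in K_\eta$. As $I_j$ is not bad,
$\dist(Z_\tau,K)\le2h^{\vartheta/\alpha}$, which gives \eqref{Hr}.
\end{proof}

\subsection{Pathwise estimates}

The two lemmas in this subsection are deterministic. Let $C_0\ge1$ and
$\Sigma\le C_0$. We consider a continuous solution on $[0,\Sigma]$ of
\begin{equation}\label{ode}
Y_\sigma=Y_0+\int_0^\sigma\Phi(Y_\tau;R_\tau,\xi_\tau)\,d\tau+W_\sigma,
\qquad|Y_0|\le1,\quad R_0=1,
\end{equation}
where $R_\tau\in(0,1]$ and $\xi_\tau\in[-1,1]$ are measurable, and
\begin{equation}\label{HW}
|W_\tau-W_\sigma|\le C_0|\tau-\sigma|^{\vartheta/2}
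\qquad\text{for }\sigma,\tau\in[0,\Sigma].
\end{equation}
Put $C_1=26C_0^2$. Here ``$\Lambda$ large'' means that $\Lambda$ exceeds a number
depending only on $C_0$, $\gamma$ and $\vartheta$. The constants $C$ and $c$ depend
only on the same three quantities.

\begin{lemma}\label{lem:attract}
Let $(1+\gamma)\vartheta\ge2$ and let $\Lambda$ be large. Suppose that
$\sigma\in[0,\Sigma]$ satisfies
\begin{equation}\label{HR}
R_\tau\le C_0\bigl(R_\sigma^2+|\tau-\sigma|\bigr)^{\vartheta/2}
\end{equation}
for all $\tau\in[0,\sigma]$. Then $|Y_\sigma|\le C_1R_\sigma^\vartheta$, and
$|Y|\le C_1$ on $[0,\sigma]$.
\end{lemma}

\begin{proof}
First suppose that $R\le b$ and $|W-W_{\tau_0}|\le b$ on $[\tau_0,\sigma]$, and that
$|Y_{\tau_0}|\le12b$. The function $X=Y-(W-W_{\tau_0})$ is absolutely continuous,
and $|X-Y|\le b$. Where $|X|\ge5b$ we have
\[
\frac{4X\cdot Y}{|X|(|Y|+R)}\ge\frac{4(|X|-b)}{|X|+2b}>2,
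\qquad\text{and hence}\qquad\frac{d|X|}{d\tau}\le-\Lambda(2|X|)^{-\gamma}.
\]
It follows that $|Y|\le13b$ on $[\tau_0,\sigma]$, and that $|Y_\tau|\le6b$ once
$\tau-\tau_0\ge7b(24b)^\gamma/\Lambda$.

We apply this with $\tau_0=\sigma-h_k$ and $b=b_k$, where
\[
h_k=2^{-k}\sigma,\qquad b_k=C_0(R_\sigma^2+h_k)^{\vartheta/2}\le2b_{k+1}.
\]
For $k=0$ we have $|Y_0|\le1=R_0\le b_0$, so $|Y|\le13b_0\le C_1$ on $[0,\sigma]$.
As long as $h_k\ge R_\sigma^2$, we have $b_k^{1+\gamma}\le Ch_k$, so
$7b_k(24b_k)^\gamma/\Lambda\le h_k/2$ for large $\Lambda$. For these $k$, the bound
$|Y_{\sigma-h_k}|\le12b_k$ implies $|Y_{\sigma-h_{k+1}}|\le6b_k\le12b_{k+1}$. At the
first $k$ with $h_k<R_\sigma^2$ we conclude that
$|Y_\sigma|\le13b_k\le C_1R_\sigma^\vartheta$.
\end{proof}

For the next lemma we take $\vartheta$ so close to one that
\begin{equation}\label{theta}
\vartheta^2>\tfrac12,\qquad(1+\gamma)\vartheta^3\ge2,\qquad
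\gamma\vartheta^5\ge2-\vartheta .
\end{equation}
We write $Y^1$ for the first component of $Y$.

\begin{lemma}\label{lem:split}
Assume \eqref{theta}, and let $\Lambda$ and $n$ be large. Fix a path $Z$ that
satisfies \eqref{Hr} with $C=C_0$, and suppose that $r(Z_{\tau_*})=0$ for some
$\tau_*\in[0,\Sigma]$. Let $R_\tau=\max\{r(Z_\tau),1/n\}$, and suppose that
$\xi_\tau=1$ whenever $R_\tau=1/n$ or $Y^1_\tau\ge n^{-2}$. Then $|Y|\le C_1$ on
$[0,\Sigma]$, and $Y^1>0$ on $[\tau_*+n^{-2},\Sigma]$.
\end{lemma}

\begin{proof}
Inequality \eqref{HR} holds for all $\sigma,\tau\in[0,\Sigma]$, so
Lemma~\ref{lem:attract} applies at every time. For a given $\sigma$, put
\[
\ell=\ell(\sigma)=\tfrac12(R_\sigma/C_0)^{1/\vartheta},\qquad
I_\sigma=[\sigma,\sigma+\ell^2]\cap[0,\Sigma].
\]
Using \eqref{HR} in both directions, and then Lemma~\ref{lem:attract}, we find that
for $\tau\in I_\sigma$,
\begin{equation}\label{window}
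\ell\le R_\tau\le C\ell^{\vartheta^2},\qquad
|Y_\tau|+R_\tau\le C\ell^{\vartheta^3},\qquad
\ell(\tau)^{1/\vartheta}\le C\ell .
\end{equation}
We can therefore fix $c_1>0$ such that the level
$b(\tau)=c_1\ell(\tau)^{1/\vartheta}$ satisfies $b(\tau)\le\ell/16$ on $I_\sigma$.
Since $b\ge cn^{-1/\vartheta^2}$, we have $b>2n^{-2}$ for large $n$.

At times in $I_\sigma$ when $\xi=1$ and $Y^1\le\ell/8$, \eqref{Phi} and
\eqref{window} show that the first component of the drift is at least
$A=c\Lambda\ell^{-\gamma\vartheta^3}$. By Young's inequality and the last condition
in \eqref{theta}, for large $\Lambda$ and all $h\ge0$,
\[
C_0h^{\vartheta/2}\le\tfrac12Ah+CA^{-\vartheta/(2-\vartheta)}
\le\tfrac12Ah+\tfrac12b(\sigma).
\]
Hence, on any interval $[\tau,\tau']\subset I_\sigma$ where $\xi=1$ and
$Y^1\le\ell/8$,
\begin{equation}\label{push}
Y^1_{\tau'}-Y^1_\tau\ge\tfrac12A(\tau'-\tau)-\tfrac12b(\sigma).
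\end{equation}
We draw two conclusions.

(i) \emph{If $\xi=1$ on $I_\sigma$ and $\sigma'=\sigma+\ell^2\le\Sigma$, then
$Y^1_{\sigma'}\ge b(\sigma')$.} Indeed, \eqref{theta} gives
$A\ell^2\ge c\Lambda\ell^{\vartheta^3}$, while $|Y|\le C\ell^{\vartheta^3}$ on
$I_\sigma$. For large $\Lambda$, \eqref{push} therefore prevents $Y^1$ from staying
below $\ell/8$ on all of $I_\sigma$. After $Y^1$ has reached $\ell/8$, \eqref{push}
keeps it above $\ell/8-b(\sigma)/2\ge\ell/16\ge b(\sigma')$.

(ii) \emph{If $Y^1_\sigma\ge b(\sigma)$, then $Y^1\ge b(\sigma)/2>n^{-2}$ on
$I_\sigma$, and so $\xi=1$ there.} Otherwise $Y^1$ would decrease by more than
$b(\sigma)/2$ on an interval where $n^{-2}\le Y^1\le b(\sigma)$, contrary to
\eqref{push}.

On $I_{\tau_*}$, \eqref{Hr} gives $r(Z_\tau)\le C_0\ell(\tau_*)^\vartheta\le1/n$, so
$\xi=1$ and (i) applies. This interval has length at most $n^{-2}$. From its right
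endpoint onwards, apply (ii) and (i) on consecutive intervals. Since
$\ell\ge cn^{-1/\vartheta}$, finitely many of them reach $\Sigma$.
\end{proof}

\subsection{Two distinct solutions}

\begin{theorem}\label{th:non}
Let $d/p+2/q>1$, let $g=0$, and let $u_0\in L^1(\Omega)$ be non-negative and not
zero. Then there is a force $\F\in L^q(L^p)$, bounded near $t=0$, for which
\eqref{prob} has infinitely many positive weak solutions.
\end{theorem}

\begin{proof}
\emph{Choice of parameters.} Since $1-d/p<2/q$, we can choose $\gamma\in(1,2)$ and
$\beta\ge0$ with $\beta>\gamma-d/p$, such that $\beta q<2$ if $q<\infty$ and
$\beta=0$ if $q=\infty$. Choose $\vartheta<1$ satisfying \eqref{theta},
$1+\vartheta>\gamma$, and $1+\vartheta\ge\beta q$ if $q<\infty$. Let $K$ and $r$ be
as above. Put
\[
\Theta=\inf\{\sigma:Z_\sigma\ge3\},\qquad
\tau_n=\inf\{\sigma:r(Z_\sigma)\le1/n\},\qquad\tau_*=\lim_{n\to\infty}\tau_n .
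\]
By \eqref{occ}, $\E\Theta<\infty$. On $\mathcal H$ we have $\tau_n\le\Theta$ and
$r(Z_{\tau_n})\le1/n$, so $r(Z_{\tau_*})=0$ almost surely by
Lemma~\ref{lem:holder}. Then $Z_{\tau_*}\le2$, and $\tau_*<\Theta$ by right
continuity. Lemma~\ref{lem:hit} gives
\[
c_*:=\E\bigl[(\Theta-\tau_*)1_{\mathcal H}\bigr]>0 .
\]
Let $\mathcal G$ be the event that $\Theta\le\Sigma$, that \eqref{Hr} holds with
$C=C_0$, and that \eqref{HW} holds. By Lemma~\ref{lem:holder} and the H\"older
continuity of Brownian paths, we can choose $\Sigma$ and then
$C_0\ge\max\{1,\Sigma\}$ so that
\begin{equation}\label{bad}
\E[\Theta1_{\mathcal G^c}]\le c_*/4 .
\end{equation}
Fix $\Lambda$ large. None of these choices involves $\Omega$ or $T$, so we may
assume \eqref{normal}.

\emph{The force and its approximations.} Define
\[
\F(t,x)=\Phi\bigl(x;r(t),\sign x_1\bigr)\quad\text{for }t\notin K,
\]
and $\F=0$ for $t\in K$. This force is bounded for $t\le1/2$, and it lies in
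$L^q(L^p)$ by \eqref{Phinorm} and \eqref{rint}. Let
$\chi(y)=\max\{-1,\min\{y,1\}\}$, and define the regular forces
\[
\F_n^\pm(t,x)=
\begin{cases}
\Phi\bigl(x;r(t),\chi(n^2x_1)\bigr)&\text{if }r(t)>1/n,\\
\Phi(x;1/n,\pm1)&\text{if }r(t)\le1/n.
\end{cases}
\]
Both sequences converge to $\F$ almost everywhere, and
$|\F_n^\pm|\le5\Lambda r(t)^{-\gamma}$. By \eqref{rint}, they satisfy the
hypotheses of Lemma~\ref{lem:limit} with exponents $(\infty,q_1)$, where
$q_1=(1+\vartheta)/\gamma>1$.

In particular, the force $\F$ admits a positive weak solution with datum
$u_01_{\Omega\setminus B_1}$. By linearity we may therefore assume that $u_0$ is a
probability density vanishing outside $B_1$. Let $J^{1-\alpha}v_n^\pm$ be the
solutions for $\F_n^\pm$. Along a subsequence, $v_n^\pm\to v^\pm$ weakly in
$L^1(Q)$, and $u^\pm=J^{1-\alpha}v^\pm$ are positive weak solutions for $\F$.

\emph{The limits differ.} Let $Y^{n,\pm}$ solve \eqref{sde} with $s=0$ and force
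$\F_n^\pm$, and let $\zeta^\pm$ be their exit times. We use the same $Z$ and $W$ for
both, and the same independent starting point with density $u_0$. Put
$\phi(t,x)=1_{\{t<3\}}\sign x_1$. By \eqref{rep},
\[
\int_Q\phi\,(v_n^+-v_n^-)\,dt\,dx=\E D_n,\qquad
D_n=\int_0^{\zeta^+}\!\phi(Z_\sigma,Y^{n,+}_\sigma)\,d\sigma
-\int_0^{\zeta^-}\!\phi(Z_\sigma,Y^{n,-}_\sigma)\,d\sigma .
\]
Here $|D_n|\le2\Theta$, and the two paths agree up to time $\tau_n$. Outside
$\mathcal H$, we thus have $D_n=0$ for large $n$.

On $\mathcal H\cap\mathcal G$, apply Lemma~\ref{lem:split} to $Y^{n,+}$ and to the
reflection of $Y^{n,-}$ in the hyperplane $x_1=0$. For large $n$, neither path
leaves $\Omega$ before time $\Theta$. On $[\tau_*+n^{-2},\Theta]$, the first
component of $Y^{n,+}$ is positive and that of $Y^{n,-}$ is negative. Hence
$D_n\to2(\Theta-\tau_*)$ on this event. By Fatou's lemma and \eqref{bad},
\[
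\int_Q\phi\,(v^+-v^-)\,dt\,dx
\ge2\E\bigl[(\Theta-\tau_*)1_{\mathcal H\cap\mathcal G}\bigr]
-2\E[\Theta1_{\mathcal G^c}]
\ge2c_*-4\E[\Theta1_{\mathcal G^c}]\ge c_* .
\]
So $v^+\ne v^-$, and $u^+\ne u^-$ because $J^{1-\alpha}$ is injective. Every convex
combination of $u^+$ and $u^-$ is also a positive weak solution.
\end{proof}

\section{Regularity of the weak solution}\label{sec:reg}

In this section we assume that $g=0$, $u_0\in L^\infty(\Omega)$, $q<\infty$ and
\[
\kappa=q(1-d/p)\ge2,
\]
so that the weak solution is unique. We also assume that $p\ge2$, which is
automatic when $d\ge2$.

\begin{theorem}\label{th:reg}
Let $\F\in L^q_\omega(L^p)$.
\begin{enumerate}
\item[(i)] If $\kappa>2/\alpha$, then $u\in L^\infty(Q)$.
\item[(ii)] If $1<m<\infty$ and $d/m'<(1-\alpha)\kappa$, then
$\|u(t)\|_m\le Ct^{-\alpha d/(\kappa m')}$ for $0<t\le T$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Here $\beta=\alpha(1-d/p)/2$ exceeds $1/q$. Choose $\epsilon>0$ with
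$\beta-\epsilon>1/q$. Using \eqref{Pbound}, the bound
$e^{-\mu t}\le C(\mu t)^{-\epsilon}$ and H\"older's inequality, we get
\[
\frac1{\omega_\alpha(t)}\int_0^te^{-\mu(t-s)}\|\bP(t-s)\|_{L^p\to L^\infty}
N(s)\,\omega_\alpha(s)\,ds
\le C\mu^{-\epsilon}t^{\beta-\epsilon-\alpha/q}\|\F\|_{L^q_\omega(L^p)} .
\]
For large $\mu$, the map $v\mapsto Pu_0+\bP*(\F v)$ is therefore a contraction in
the norm $\operatorname{ess\,sup}_te^{-\mu t}\|v(t)\|_\infty/\omega_\alpha(t)$. Its
fixed point gives a bounded weak solution.

(ii) We may assume that $u_0$ is a probability density. By Lemma~\ref{lem:limit}
and Theorem~\ref{th:unique}, it suffices to prove the bound for the forces
\eqref{Fk}, uniformly in $k$. Start \eqref{sde} at $s=0$ from the density $u_0$.
Conditionally on $Z$, the process $Y$ killed at $\zeta$ has a density $w(\sigma)$
with $\|w(\sigma)\|_1\le1$. This density is the usual energy solution of the
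Dirichlet problem
\[
\partial_\sigma w=\Delta w-\nabla\cdot\bigl(\F_k(Z_\sigma,\cdot)w\bigr),\qquad w(0)=u_0 .
\]
Put $\psi=w^{m/2}$, $y=\|w\|_m^{2m'/d}$ and $U=N(Z_\sigma)^{2/(1-d/p)}$. The
Gagliardo--Nirenberg and H\"older inequalities give
\[
\|\psi\|_{2p/(p-2)}\le C\|\nabla\psi\|_2^{d/p}\|\psi\|_2^{1-d/p},
\qquad y\,\|\psi\|_2^2\le C\|\nabla\psi\|_2^2,
\]
where the second uses $\|w\|_1\le1$. Testing the equation with $w^{m-1}$ and
applying Young's inequality, we obtain
\[
\frac d{d\sigma}\|\psi\|_2^2\le-c\|\nabla\psi\|_2^2+CU\|\psi\|_2^2,
\qquad\text{and hence}\qquad y'\le-cy^2+CUy .
\]
Multiply by $(1+y)^{\kappa/2-2}$ and use Young's inequality again. Since
$U^{\kappa/2}=N(Z_\sigma)^q$,
\[
\frac d{d\sigma}\int_0^{y}(1+s)^{\kappa/2-2}\,ds+cy^{\kappa/2}
\le C\bigl(1+N(Z_\sigma)^q\bigr).
\]
Let $b=\kappa m'/d$. Integrating over $\{\sigma:Z_\sigma<T\}$ and using \eqref{occ},
we find
\[
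\E\int_0^\infty1_{\{Z_\sigma<T\}}\|w(\sigma)\|_m^b\,d\sigma
\le C\bigl(1+\|\F\|_{L^q_\omega(L^p)}^q\bigr).
\]
The hypothesis on $m$ says that $b>1/(1-\alpha)$, that is, $\alpha b'<1$. By
\eqref{rep}, H\"older's inequality and \eqref{occ},
\begin{align*}
\|u_k(t)\|_m&\le\E\int_0^\infty1_{\{Z_\sigma<t\}}\,
\omega_{1-\alpha}(t-Z_\sigma)\|w(\sigma)\|_m\,d\sigma\\
&\le C\Bigl(\int_0^t(t-s)^{-\alpha b'}\omega_\alpha(s)\,ds\Bigr)^{1/b'}
=Ct^{-\alpha/b}.\qedhere
\end{align*}
\end{proof}

When \eqref{scal} fails, the threshold in (ii) cannot be improved.

\begin{theorem}\label{th:loss}
Let $2\le\kappa<2/\alpha$, and let $1<m\le\infty$ satisfy $d/m'>(1-\alpha)\kappa$.
Let $u_0$ be non-negative and not zero. Then there are a force $\F\in L^q(L^p)$,
bounded near $t=0$, and a time $t_0\in(0,T)$ such that $u(t_0)\notin L^m(\Omega)$.
\end{theorem}

\begin{proof}
Choose successively $\beta$, $\gamma>1$ and $\vartheta<1$ such that
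\[
\max\Bigl\{\frac\alpha2,\frac{(1-\alpha)m'}d\Bigr\}<\beta<\frac1\kappa,\qquad
\beta q\Bigl(\gamma-\frac dp\Bigr)<1,\qquad
(1+\gamma)\vartheta\ge2,\qquad\frac{\beta\vartheta d}{m'}>1-\alpha .
\]
Let $\F(t,x)=\Phi(x;(1-t)^\beta,0)$ for $t<1$, and $\F=0$ for $t\ge1$. Then
$\F\in L^q(L^p)$ by \eqref{Phinorm}.

For $\sigma\in[1,2]$, let $\mathcal A_\sigma$ be the event that
\[
Z_\sigma-Z_{\sigma-h}\le\min\{1/4,\,C_2h^{\vartheta/\alpha}\}
\qquad\text{for all }h\in[0,1/2].
\]
Up to the convention at jump times, these reversed increments have the law of
$(Z_h)$. The bound $\Prob(Z_h>h^{\vartheta/\alpha})\le Ch^{1-\vartheta}$ and the
Borel--Cantelli lemma show that $\sup_{h\le1}h^{-\vartheta/\alpha}Z_h<\infty$ almost
surely. So for large $C_2$, the event $\mathcal A_\sigma$ has a positive probability
that does not depend on $\sigma$. The increments in question are independent of
$Z_{\sigma-1/2}$, whose density is bounded below on $[1/4,1]$. Consequently
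\begin{equation}\label{event}
\Prob\bigl(\mathcal A_\sigma\cap\{\epsilon<1-Z_\sigma<2\epsilon\}\bigr)\ge c\epsilon
\qquad\text{for }0<\epsilon<1/4,\ 1\le\sigma\le2 .
\end{equation}
Since $\beta>\alpha/2$, on this event the function $R_\tau=(1-Z_\tau)^\beta$
satisfies \eqref{HR} for $\tau\le\sigma$, with a constant $C_0\ge2$ independent of
$\epsilon$ and $\sigma$. Increase $C_0$ so that \eqref{HW} holds on $[0,2]$ with
probability at least $1/2$. Then fix $\Lambda$ large and assume \eqref{normal}.

If $|Y_0|\le1$ and both events occur, Lemma~\ref{lem:attract} gives $\zeta>\sigma$
and $|Y_\sigma|\le C\epsilon^{\beta\vartheta}$. For $t\le1-\epsilon$ the force is
regular, so \eqref{rep} applies there. Integrating \eqref{event} over
$\sigma\in[1,2]$, we obtain
\[
\int_{1-2\epsilon}^{1-\epsilon}\int_{|x|\le C\epsilon^{\beta\vartheta}}v\,dx\,dt
\ge c\epsilon .
\]
Since $v\ge0$ and $u=J^{1-\alpha}v$, it follows that
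\[
c\epsilon^{1-\alpha}\le\int_{|x|\le C\epsilon^{\beta\vartheta}}u(1,x)\,dx
\le C\epsilon^{\beta\vartheta d/m'}\|u(1)\|_m .
\]
Letting $\epsilon\to0$ shows that $\|u(1)\|_m=\infty$.
\end{proof}

\begin{remark}
Take $\kappa=2$ and $m=2$. If $d>4(1-\alpha)$, Theorem~\ref{th:loss} shows that a
solution with smooth data can leave $L^2(\Omega)$. Thus $L^2$ stability estimates of
the kind proved in \cite{LMS,MM} cannot hold under the hypotheses of
Theorem~\ref{th:unique}. No such loss occurs for $\alpha=1$, when the range
$2\le\kappa<2/\alpha$ is empty. We have not determined the optimal integrability in
the borderline cases $\kappa=2/\alpha$ and $d/m'=(1-\alpha)\kappa$.
\end{remark}

\end{document}
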